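\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\Pj}{\mathbb P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title[Uniformization and the Ni--Wang--Zheng Conjecture]{Uniformization under Nonnegative Orthogonal Ricci Curvature and the Ni--Wang--Zheng Conjecture}
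\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We classify compact K\"ahler threefolds with nonnegative orthogonal Ricci curvature.
A rationally connected threefold carries such a metric if and only if it is homogeneous, and on the flag threefold every such metric is itself homogeneous.
Combined with known splitting theorems, this determines the manifolds that carry such metrics in every dimension, provided the rational dimension is at most three.
We also disprove the conjecture of Ni, Wang, and Zheng on fourfolds with positive orthogonal Ricci curvature.
Every such fourfold does appear in their list, but the del Pezzo fourfolds of degree one, which are also in the list, do not even admit nonnegative orthogonal Ricci curvature.
As applications, we determine the rational homogeneous spaces that admit positive orthogonal Ricci curvature and prove a metric rigidity theorem for complete flag manifolds.
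\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\subsection{Background and main results}
The \emph{orthogonal Ricci curvature} of a K\"ahler manifold $(X^n,g)$ assigns to each unit vector $v\in T^{1,0}X$ the number
\[
\Ric_g^\perp(v)=\Ric_g(v,\bar v)-R_g(v,\bar v,v,\bar v).
\]
Compact K\"ahler manifolds with $\Ric^\perp>0$ are projective \cite{NZ}, simply connected \cite{Ni}, and rationally connected \cite{ZZ}.
This paper concerns the question of which manifolds occur, under either $\Ric^\perp\geq0$ or $\Ric^\perp>0$.
We use the following terminology.

\begin{definition}
A \emph{rational curve} is a map $f\colon\Pj^1\to X$ that is birational onto its image.
Its \emph{degree} is $\deg f^*K_X^{-1}$, and it is \emph{free} if $f^*T_X$ is globally generated.
The \emph{pseudoindex} of a Fano manifold is the least degree of a rational curve, and the \emph{index} is the largest integer dividing $K_X$ in $\operatorname{Pic}(X)$.

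A K\"ahler metric is \emph{homogeneous} if its holomorphic isometries act transitively.
A \emph{suspension} with base $Y$ and fiber $F$ is a quotient $(\widetilde Y\times F)/\pi_1(Y)$, where $\pi_1(Y)$ acts on $F$ through a monodromy representation in $\Aut(F)$.
It is a \emph{K\"ahler suspension} if it carries the quotient of an invariant product K\"ahler metric.
\end{definition}

The model for our problem is Mok's uniformization theorem for nonnegative bisectional curvature \cite{Mok}.
Gu and Zhang extended it to nonnegative orthogonal bisectional curvature \cite{GZ}, which settles the case $\Ric^\perp\geq0$ for surfaces.
In higher dimensions, let $\rd(X)$ be the dimension of a general fiber of the maximal rationally connected fibration.
A compact K\"ahler manifold with $\Ric^\perp\geq0$ and $\rd(X)<n$ is a K\"ahler suspension with rationally connected fiber.
The base is flat if $\rd(X)<n-1$, by Zhang and Zhang \cite[Theorem~4.13]{ZZ}, and is a curve of positive genus if $\rd(X)=n-1$, by X.~Wang \cite[Theorem~1.3(i)]{W}.

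These theorems leave the rationally connected factor undetermined.
Ni, Wang, and Zheng showed that a threefold with $\Ric^\perp>0$ is $\Pj^3$ or the quadric $Q^3$ \cite[Theorem~1.8]{NWZ}.
Their argument rests on the absence of rational curves of degree two.
Under $\Ric^\perp\geq0$ such curves can exist, and they need not come from a product decomposition.
Our first theorem gives the complete answer in dimension three.
Write $F_3=\Pj(T_{\Pj^2})$ for the flag threefold.

\begin{theorem}\label{three}
Let $(X,g)$ be a rationally connected compact K\"ahler threefold with $\Ric_g^\perp\geq0$.
Then one of the following holds.
\begin{enumerate}
\item $X$ is biholomorphic to $\Pj^3$ or $Q^3$.
\item $(X,g)$ is a product of K\"ahler manifolds, either $\Pj^1\times\Pj^2$ or $\Pj^1\times\Pj^1\times\Pj^1$.
\item $X$ is biholomorphic to $F_3$, and $g$ is homogeneous.
\end{enumerate}
Conversely, every homogeneous K\"ahler metric on one of these five manifolds has $\Ric^\perp\geq0$.
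\end{theorem}

These five manifolds are exactly the rational homogeneous threefolds, which are also the Fano threefolds with nef tangent bundle \cite{CP}.
Case (iii) is a metric rigidity statement of the kind proved by Mok for symmetric spaces of higher rank, although $F_3$ is not symmetric.

\begin{corollary}\label{rdthree}
Let $X$ be a compact K\"ahler manifold of any dimension with $\rd(X)\leq3$.
Then $X$ admits a K\"ahler metric with $\Ric^\perp\geq0$ if and only if it is a suspension in which
\begin{enumerate}
\item the base is a point, a curve of positive genus, or a compact flat K\"ahler manifold;
\item the fiber $F$ is a rational homogeneous space, possibly a point;
\item the monodromy lies in a compact subgroup of $\Aut(F)$.
\end{enumerate}
\end{corollary}

The corollary covers all threefolds, and all fourfolds that are not rationally connected.

We now turn to fourfolds with $\Ric^\perp>0$.
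By Fujita's classification \cite{Fujita}, a Fano fourfold with $b_2=1$ and $-K_X=3H$ is a \emph{del Pezzo fourfold} $V_d$ of degree $d=H^4\leq5$.
For $d=1,\dots,5$ these are, respectively, a sextic in $\Pj(1^4,2,3)$, a double cover of $\Pj^4$ branched along a quartic, a cubic, an intersection of two quadrics, and a linear section of $\operatorname{Gr}(2,5)$.
Ni, Wang, and Zheng proved that a compact K\"ahler fourfold with $\Ric^\perp>0$ is either $\Pj^2\times\Pj^2$ or a Fano manifold with $b_2=1$ and pseudoindex at least three \cite[Theorem~1.9]{NWZ}.
They conjectured that a fourfold admits such a metric \emph{if and only if} it is one of
\[
\Pj^4,\quad Q^4,\quad \Pj^2\times\Pj^2,\quad V_1,\quad V_2,\quad V_3,\quad V_4,\quad V_5;
\]
see \cite[Conjecture~1.10]{NWZ}.
We show that one implication is false and the other is true.

\begin{theorem}\label{four}
\leavevmode
\begin{enumerate}
\item No del Pezzo fourfold $V_1$ admits a K\"ahler metric with $\Ric^\perp\geq0$. In particular, the conjecture of Ni, Wang, and Zheng is false.
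\item Every compact K\"ahler fourfold with $\Ric^\perp>0$ is biholomorphic to $\Pj^4$, $Q^4$, $\Pj^2\times\Pj^2$, or a del Pezzo fourfold $V_d$ with $2\leq d\leq5$.
\end{enumerate}
\end{theorem}

In higher dimensions, no fixed lower bound on the index guarantees existence; see Example~\ref{largeindex}.
We do not decide whether $V_2,\dots,V_5$ admit K\"ahler metrics with $\Ric^\perp>0$.
Proposition~\ref{hermitian} shows that any obstruction for them would have to use the K\"ahler condition.

\subsection{Further applications}
Ni, Wang, and Zheng asked which rational homogeneous spaces admit $\Ric^\perp>0$, and treated the classical ones and several exceptional ones with $b_2=1$ \cite[Sections~1--2]{NWZ}.
For the K\"ahler--Einstein metrics of classical type, Jian and Zhang recently proved nonnegativity of the cross quadratic bisectional curvature, a stronger condition than $\Ric^\perp\geq0$ \cite{JZ}.
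The following answer holds for all types and all K\"ahler classes.

\begin{proposition}\label{homogeneous}
Every homogeneous K\"ahler metric on a rational homogeneous space $X$ has $\Ric^\perp\geq0$.
If the pseudoindex of $X$ is at least three, all these metrics have $\Ric^\perp>0$.
Otherwise no K\"ahler metric on $X$ has $\Ric^\perp>0$.
\end{proposition}

In the anticanonical class, the rigidity of $F_3$ extends to all dimensions.

\begin{theorem}\label{flags}
Let $X=G/B$ be a complete flag manifold with no $\Pj^1$-factor.
A K\"ahler metric in the class $2\pi c_1(X)$ has $\Ric^\perp\geq0$ if and only if it is a homogeneous K\"ahler--Einstein metric.
\end{theorem}

For a Hermitian metric, define $\Ric^\perp$ by the same formula, using the Chern curvature and the first Chern--Ricci form.

\begin{proposition}\label{hermitian}
A del Pezzo fourfold $V_d$ admits a Hermitian metric with $\Ric^\perp>0$ if and only if $d\geq2$.
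\end{proposition}

\subsection{Organization of the paper}
Section~\ref{curves} studies curves under $\Ric^\perp\geq0$. It proves Theorem~\ref{four}(i) and Proposition~\ref{homogeneous}, and describes families of rational curves of degree two (Lemma~\ref{family}).
Section~\ref{threefolds} shows that in dimension three a nontrivial family of this kind is parametrized by a self-dual Einstein four-manifold, and deduces Theorem~\ref{three} and Corollary~\ref{rdthree}.
Section~\ref{fourfolds} proves Theorem~\ref{four}(ii).
Section~\ref{further} proves Theorem~\ref{flags} and Proposition~\ref{hermitian}.

\section{Curves and Curvature}\label{curves}

We write $\omega=\sqrt{-1}\sum g_{i\bar j}\,dz^i\wedge d\bar z^j$.
The Ricci form then represents $2\pi c_1(X)$, and the Fubini--Study form $\ddb\log|Z|^2$ has holomorphic sectional curvature $2$.

\subsection{The normal bundle of a ramified curve}
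Let $f\colon\Pj^1\to X$ be a rational curve of degree $d$, and let $r$ be the number of zeros of $df$, counted with multiplicity.
The tangent lines of $f$ extend to a line subbundle $L\subset f^*T_X$ of degree $2+r$.
Set $N_f=f^*T_X/L$, with the quotient metric.
The following formula is the computation behind \cite[Theorem~4.2]{NWZ}. We need the ramification term and the case of equality.

\begin{proposition}\label{normal}
Let $v$ be a unit tangent vector and $\II$ the second fundamental form of $f$. Then
\begin{equation}\label{degree}
2\pi(d-2-r)=\int_{\Pj^1}\bigl(\Ric_g^\perp(v)+|\II|^2\bigr)f^*\omega .
\end{equation}
If $\Ric_g^\perp\geq0$, then $d\geq2+r$.
In the case of equality, $r=0$, the curve is totally geodesic, $\Ric_g^\perp(v)=0$, and $\det N_f$ is flat.
\end{proposition}

\begin{proof}
Where $df\neq0$, the curvature form of $L$ is $\bigl(R_g(v,\bar v,v,\bar v)-|\II|^2\bigr)f^*\omega$.
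Subtracting it from $f^*\Ric_g$ shows that the integrand in \eqref{degree} is the curvature form of $\det N_f$, a line bundle of degree $d-2-r$.
This proves everything except that $r=0$ in the case of equality.

Suppose that $\II=0$ and that $df$ vanishes at some point.
In suitable local coordinates $f(t)=(t^m,y(t))$, with $m\geq2$ and $y(t)=O(t^{m+1})$.
Away from $t=0$ the curve is locally a graph over $w=t^m$, and $\II=0$ becomes an equation
\[
\frac{d^2y}{dw^2}=P\Bigl(w,y,\frac{dy}{dw}\Bigr).
\]
Here $P$ is built from the Christoffel symbols and is smooth near the origin.
Along any real ray issuing from $w=0$, all $m$ branches of $y$ satisfy $y\to0$ and $dy/dw\to0$.
They coincide by uniqueness for ordinary differential equations.
Thus $f$ is $m$-to-one near $t=0$, which contradicts birationality.
\end{proof}

\subsection{Cuspidal curves on del Pezzo fourfolds}

\begin{proof}[Proof of Theorem~\ref{four}(i)]
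After completing the square and the cube, $V_1\subset\Pj(1^4,2,3)$ has an equation
\[
z^2=y^3+a_4(x)\,y+a_6(x),\qquad x\in\mathbb C^4,
\]
where $a_j$ is homogeneous of degree $j$, and $-K_{V_1}=\cO(3)$.
Choose $x_0\neq0$ with $a_4(x_0)=a_6(x_0)=0$, and define
\begin{equation}\label{cusp}
f([s:t])=[sx_0:t^2:t^3].
\end{equation}
This map is injective and $f^*\cO(1)=\cO_{\Pj^1}(1)$, so $f$ is a rational curve of degree $d=3$.
Its differential vanishes exactly at $t=0$, to first order, so $r=1$.
Hence $d=2+r$ with $r\neq0$, which Proposition~\ref{normal} excludes when $\Ric^\perp\geq0$.
\end{proof}

\begin{example}\label{largeindex}
For $a\geq2$ and $n=a^2$, consider
\[
X=\bigl\{y^{a+1}+z^a=x_1^{a(a+1)}+\dots+x_n^{a(a+1)}\bigr\}\subset\Pj(1^n,a,a+1).
\]
This is a Fano $n$-fold with $b_2=1$ and $-K_X=\cO(a+1)$.
If $x_0\neq0$ is a zero of the right-hand side and $\zeta^a=-1$, the curve $[sx_0:t^a:\zeta t^{a+1}]$ has $d=a+1$ and $r=a-1$.
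So $X$ has index $a+1$ and admits no K\"ahler metric with $\Ric^\perp\geq0$.
\end{example}

\subsection{Homogeneous metrics}

\begin{proof}[Proof of Proposition~\ref{homogeneous}]
Fix a compact semisimple group acting transitively by holomorphic isometries.
Let $l_i$ be the Schubert lines, and let $\omega_i$ be the invariant pullbacks of Fubini--Study forms under the maps $X\to\Pj^{N_i}$ given by the dual basis of line bundles.
An invariant closed $(1,1)$-form is determined by its class. Therefore
\[
\omega=\sum_ia_i\omega_i,\qquad \Ric_g=\sum_ic_i\omega_i,
\]
with $a_i>0$ and $c_i=-K_X\cdot l_i\geq2$. The pseudoindex is $\min_i c_i$.

The metric $g$ is induced from $\prod_i(\Pj^{N_i},a_i\omega_{\mathrm{FS}})$.
Write $|v|_i^2=\omega_i(v,\bar v)$.
The Gauss equation gives $R_g(v,\bar v,v,\bar v)\leq2\sum_ia_i|v|_i^4$.
For a unit vector $v$ we have $\sum_j a_j|v|_j^2=1$, and hence
\[
\Ric_g^\perp(v)\geq\sum_i(c_i-2)a_i|v|_i^4+\sum_{i\neq j}c_ia_j|v|_i^2|v|_j^2\geq0.
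\]
The middle expression is positive if every $c_i\geq3$.
If some $c_i=2$, formula \eqref{degree} for $l_i$ rules out $\Ric^\perp>0$ for every K\"ahler metric.
\end{proof}

\subsection{Curves of degree two}
For the rest of this section, assume that $\Ric_g^\perp\geq0$.
By Proposition~\ref{normal}, every rational curve has degree at least two, and those of degree two are totally geodesic immersions with $\det N_f$ flat.
For such a curve, the orthogonal splitting $f^*T_X=T_{\Pj^1}\oplus N_f$ is parallel and holomorphic.

\begin{lemma}\label{jacobi}
If $f$ has degree two, then $N_f$ has no direct summand $\cO(m)$ with $m\geq2$.
\end{lemma}

\begin{proof}
Let $s$ be a holomorphic section of $N_f\subset f^*T_X$.
In local coordinates, put $F(z,t)=f(z)+t\,s(z)$ and
\[
\phi=\log|F_z|^2-\log\det g(F),\qquad
\gamma=\partial_z\log|F_z|^2,\qquad
B=\nabla_zF_z-\gamma F_z .
\]
Then
\[
\phi_{z\bar z}=|F_z|^2\,\Ric_g^\perp\bigl(F_z/|F_z|\bigr)+|F_z|^{-2}|B|^2 .
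\]
Both terms are nonnegative and vanish at $t=0$.
Applying $\partial_t\partial_{\bar t}$ at $t=0$ to either of them therefore gives a nonnegative number.
It follows that
\[
\chi=\phi_{t\bar t}(z,0)=\Ric_g(s,\bar s)-R_g(s,\bar s,v,\bar v)+|\nabla_vs|^2
\]
is subharmonic.
The right-hand side is defined on all of $\Pj^1$, so $\chi$ is constant.
Consequently $\partial_t\partial_{\bar t}|B|^2=0$ at $t=0$, and so $\nabla_tB=0$ there.

The connection is torsion-free and its curvature has type $(1,1)$, so $\nabla_t\nabla_zF_z=\nabla_z\nabla_zF_t$.
The normal component of $\nabla_tB=0$ thus reads
\[
\nabla_z\nabla_zs=\gamma\,\nabla_zs .
\]
The function $u=|s|^2$ then satisfies $u_{zz}=\gamma u_z$.
Equivalently, $|f'|^{-2}u_{\bar z}\,\partial_z$ is a holomorphic vector field on $\Pj^1$.
If $s$ has a double zero, this field vanishes to order at least three and is identically zero.
Then $u$ is constant and $s=0$.
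Since $\cO(m)$ has nonzero sections with a double zero for $m\geq2$, the lemma follows.
\end{proof}

Next consider a holomorphic submersion $\pi\colon U\to K$ with fibers $U_k\simeq\Pj^1$, where $K$ is a compact connected complex manifold of dimension $n-1$.
Let $e\colon U\to X$ be a holomorphic map whose restriction to each $U_k$ is a rational curve of degree two, with normal bundle $N_k$.
Assume that the Kodaira--Spencer map $T_kK\to H^0(N_k)$, $\xi\mapsto s_\xi$, is injective for every $k$.

The form $\Omega=e^*\omega$ is closed, semipositive, and positive on the fibers.
Let $\cH$ be the $\Omega$-orthogonal complement of the fibers, and let $\xi^h$ denote horizontal lifts.
For $p\in U_k$, the restriction of $\Omega$ to $\cH_p$ defines a $(1,1)$-form $\Omega_p$ on $T_kK$.
Write
\[
\Omega_p=\omega_K+\Theta_p,
\]
where $\omega_K$ is the average of $\Omega_p$ over $U_k$.
The next lemma uses the standard coupling formalism for a closed two-form on a fibration \cite{GLS}.

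\begin{lemma}\label{family}
In this situation the following statements hold.
\begin{enumerate}
\item Parallel transport along $\cH$ is an isometry between fibers, and $\omega_K$ is a K\"ahler form.
\item The ratio $\delta(k)=\Omega_p^{n-1}/\omega_K^{n-1}$ does not depend on $p\in U_k$. It is positive exactly when $e$ is a local biholomorphism along $U_k$.
\item If $\Theta\equiv0$ and $K$ is simply connected, then $(U,\Omega)$ is holomorphically isomorphic to the product of $(K,\omega_K)$ and a fiber.
\item If $\Theta\not\equiv0$, all fibers are round spheres. Thus $U$ is the unit sphere bundle of a Euclidean bundle $E$ of rank three, and $\cH$ comes from a metric connection $A$ on $E$. In a local orthonormal frame with fiber coordinates $x_1,x_2,x_3$, we have $\Theta=\sum_a x_a\Theta_a$ and
\begin{equation}\label{coupling}
d\Theta_a+\sum_bA_{ab}\wedge\Theta_b=0,\qquad
(F_A)_{ab}=c\sum_j\epsilon_{abj}\Theta_j
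\end{equation}
for a constant $c\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use local coordinates $(k^i,z)$ on $U$.
The horizontal lift of $\partial_i$ is $\partial_i+w_i\partial_z$, where $w_i=-\Omega_{i\bar z}/\Omega_{z\bar z}$.
The curves are totally geodesic, so $\nabla_ze_z=\gamma e_z$.
Hence $\partial_{\bar z}\Omega_{i\bar z}=\bar\gamma\,\Omega_{i\bar z}$ and $\partial_{\bar z}\Omega_{z\bar z}=\bar\gamma\,\Omega_{z\bar z}$, which gives $\partial_{\bar z}w_i=0$.
Thus parallel transport is holomorphic.

Now evaluate $d\Omega=0$ on one, two, and three horizontal vectors, the remaining arguments being vertical.
The first identity says that parallel transport preserves area, so it is isometric.
The second says that, up to sign, the vertical field $[\xi^h,\eta^h]-[\xi,\eta]^h$ is the Hamiltonian field of $\Theta(\xi,\eta)$ on each fiber.
This field is Killing, because the flows of $\xi^h$ and $\eta^h$ are fiberwise isometric.
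The third identity is
\[
\sum_{\mathrm{cyclic}}\Bigl(\xi^h\bigl(\Omega(\eta^h,\zeta^h)\bigr)-\Omega\bigl([\xi,\eta]^h,\zeta^h\bigr)\Bigr)=0 .
\]
Its fiber average is $d\omega_K=0$, and the remainder says that $\Theta$ is covariantly closed.
Since $\Omega_p(\xi,\bar\xi)=|s_\xi(p)|^2$ and $\xi\mapsto s_\xi$ is injective, $\omega_K$ is positive. This proves (i).

If $\xi_1,\dots,\xi_{n-1}$ is a unitary basis for $\omega_K$, then
\[
\Omega_p^{n-1}/\omega_K^{n-1}=|s_{\xi_1}\wedge\dots\wedge s_{\xi_{n-1}}|^2(p).
\]
A holomorphic section of the flat bundle $\det N_k$ over $\Pj^1$ has constant norm. This proves (ii).

If $\Theta\equiv0$, the complex distribution $\cH$ is integrable. Parallel transport then gives the product decomposition in (iii).

For (iv), note that the coefficients of $\Theta$ are Hamiltonians of Killing fields and have mean zero.
On a two-sphere the space of such functions has dimension $0$, $1$, or $3$, and it has dimension $3$ only for a round metric.
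If the dimension is at most one, then $\Theta_p=x(p)\Theta_0$ for a nonconstant function $x$ and a real $(1,1)$-form $\Theta_0$.
By (ii), the polynomial $(\omega_K+x\Theta_0)^{n-1}$ is constant in $x$, so all eigenvalues of $\Theta_0$ vanish.
Thus $\Theta\not\equiv0$ forces one fiber to be round, and then all fibers are round by (i).
The Hamiltonians are now the linear functions on the unit sphere.
Their Poisson bracket is a constant multiple of the cross product, so \eqref{coupling} restates the third and second identities above.
\end{proof}

\section{Uniformization of Threefolds}\label{threefolds}

\subsection{From curves of degree two to twistor spaces}
The main step is the following proposition.
The passage from a connection satisfying \eqref{coupling} to a self-dual Einstein metric is a known mechanism in four-dimensional gauge theory; see \cite{Fine}.
What is needed here is to obtain its hypothesis from $\Ric^\perp\geq0$, and to control the loci where the connection degenerates or the family ramifies.

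\begin{proposition}\label{twistor}
Let $(X,g)$ be a simply connected projective threefold with $\Ric_g^\perp\geq0$ that contains a free rational curve of degree two.
Then either $(X,g)$ is the product of a K\"ahler $\Pj^1$ and a K\"ahler surface, or $X\simeq F_3$ and $g$ is homogeneous.
\end{proposition}

\begin{proof}
\textbf{Step 1: The family of curves.}
Let $K$ be the connected component of the space of genus zero stable maps that contains the given curve.
All rational curves have degree at least two, so every member of $K$ is an irreducible rational curve of degree two.
By Lemma~\ref{jacobi}, its normal bundle is $\cO^{\oplus2}$ or $\cO(1)\oplus\cO(-1)$, and in both cases $H^1$ vanishes.
Hence $K$ is a smooth projective surface with $T_kK=H^0(N_k)$.
Lemma~\ref{family} applies to its universal family $\pi\colon U\to K$, $e\colon U\to X$.

We claim that $\delta$ is constant.
If $\Theta\equiv0$, then $\delta\equiv1$.
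In Steps 2 and 3, assume that $\Theta\not\equiv0$, and let $g_K$ be the Riemannian metric of $\omega_K$.

\medskip
\noindent\textbf{Step 2: A self-dual Einstein metric.}
Regard $\Theta(x)=\sum_a x_a\Theta_a$ as a Hermitian $2\times2$ matrix with respect to $\omega_K$.
By Lemma~\ref{family}(ii),
\[
1+\operatorname{tr}\Theta(x)+\det\Theta(x)=\delta\qquad\text{for all }|x|=1 .
\]
The odd part of this identity gives $\operatorname{tr}\Theta(x)=0$.
Hence $\Theta(x)$ has eigenvalues $\pm\lambda$, where $\lambda\geq0$ is independent of $x$ and
\[
\delta=1-\lambda^2 .
\]
Trace-free real $(1,1)$-forms are exactly the anti-self-dual two-forms.
So $\Theta_1,\Theta_2,\Theta_3$ are mutually orthogonal sections of $\Lambda^-$, whose common length is a fixed multiple of $\lambda$.

On the nonempty open set $K^*=\{\lambda>0\}$, put $\hat g=\lambda g_K$.
After multiplication by a constant, the $\Theta_a$ form a $\hat g$-orthonormal frame of $\Lambda^-$.
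The first equation in \eqref{coupling} also holds with the Levi-Civita connection of $\hat g$ in place of $A$, and it has only one skew solution.
Indeed, let $(\alpha_1,\alpha_2,\alpha_3)$ be the components of the difference of two solutions, so that $\alpha_a\wedge\Theta_b=\alpha_b\wedge\Theta_a$.
Applying the Hodge star gives $I_b\alpha_a=I_a\alpha_b$, where the $I_a$ are the anticommuting almost complex structures defined by the frame.
The quaternion relations then yield $\alpha_a=-\alpha_a$.

Thus $\Theta$ identifies $(E,A)$ with $\Lambda^-$ and its Levi-Civita connection.
The curvature of $\Lambda^-$ has two blocks: the trace-free Ricci tensor, and $W^-$ plus a multiple of the identity.
The second equation in \eqref{coupling} therefore says that $\hat g$ is Einstein and that $W^-=0$.

\medskip
\noindent\textbf{Step 3: The conformal factor is constant.}
Set $u=\lambda^{-1/2}$, so that $\hat g=u^{-2}g_K$.
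With $(\cdot)_0$ denoting the trace-free part, the Einstein condition reads
\begin{equation}\label{hess}
2(\nabla^2u)_0=-u\,(\Ric_{g_K})_0\qquad\text{on }K^* .
\end{equation}
In particular, $\nabla^2u$ is invariant under the complex structure $J$, so $J\nabla u$ is a Killing field on $K^*$.

Suppose that $K^*\neq K$.
Join a point of $K^*$ by a $g_K$-geodesic to a nearest point of $K\setminus K^*$.
Along this geodesic $J\nabla u$ is a Jacobi field, so it stays bounded, and therefore so does $u$.
This is impossible, because $\lambda$ tends to zero at the endpoint.
Hence $K^*=K$.

The condition $W^-=0$ is conformally invariant, so $(K,g_K)$ is a compact self-dual K\"ahler surface.
Such a surface is locally symmetric by Derdzi\'nski's theorem \cite[Theorem~1]{Der}.
In particular, $(\Ric_{g_K})_0$ is divergence-free.
Integrating \eqref{hess} as in Obata's argument \cite{Obata} gives
\[
\int_Ku\,|(\Ric_{g_K})_0|^2=-2\int_K\bigl\langle(\Ric_{g_K})_0,\nabla^2u\bigr\rangle=0 .
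\]
So $g_K$ is Einstein, and \eqref{hess} gives $\ddb u=\psi\,\omega_K$ for some function $\psi$.
Differentiating shows that $\psi$ is constant, and integrating shows that $\psi=0$.
Therefore $u$, $\lambda$, and $\delta$ are constant.

\medskip
\noindent\textbf{Step 4: Identification of the metric.}
The given free curve has trivial normal bundle, so the constant $\delta$ is positive.
Hence $e$ is a finite unramified covering.
Since $X$ is simply connected, $e$ is an isomorphism, and $K$ is simply connected as well.

If $\Theta\equiv0$, Lemma~\ref{family}(iii) gives the product decomposition.
Otherwise $g_K$ is K\"ahler--Einstein with $W^-=0$, so it has constant holomorphic sectional curvature.
Thus $K=\Pj^2$ with a Fubini--Study metric.
By Steps 2 and 3, $X$ is the unit sphere bundle of $\Lambda^-$, and $\cH$ is given by the Levi-Civita connection.
Moreover, $\Theta$ is a constant multiple of the tautological two-form, and the fibers are round of constant area.
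The group $\operatorname{PU}(3)$ preserves all these data, and hence preserves $\omega$ and the complex structure of $X$.
It acts transitively, with a maximal torus as stabilizer.
So $X\simeq F_3$ and $g$ is homogeneous.
\end{proof}

\subsection{Proof of the uniformization theorem}
We use the following theorem of Cho, Miyaoka, and Shepherd-Barron \cite{CMSB}.
If a projective $n$-fold is covered by a family of rational curves of degree $n+1$ whose members through a general point form a proper family, then it is $\Pj^n$.
We also use Wang's theorem that a rationally connected compact K\"ahler manifold with $\Ric^\perp\geq0$ and a nonconstant map to $\Pj^1$ splits off a $\Pj^1$-factor holomorphically and isometrically \cite[Theorem~1.3(ii)]{W}.

\begin{proof}[Proof of Theorem~\ref{three}]
The manifold $X$ is projective and simply connected, and $K_X$ is not nef.
Choose a $K_X$-negative extremal ray.
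Since there are no rational curves of degree one, Mori's classification \cite{Mori} leaves four possibilities for its contraction.

\emph{The blow-up of a smooth point.}
The exceptional divisor $D\simeq\Pj^2$ has normal bundle $\cO(-1)$.
This contradicts the inequality $\int_X[D]^2\wedge\omega\geq0$ of \cite[Proposition~2.2]{W}.

\emph{A conic bundle over a surface.}
A general fiber is a free curve of degree two, so Proposition~\ref{twistor} applies.

\emph{A fibration over a curve.}
The base is $\Pj^1$, so $(X,g)$ splits off a $\Pj^1$-factor by Wang's theorem.

\emph{The map to a point.}
Then $X$ is Fano with $b_2=1$.
If the index is one, $X$ contains a curve of degree one by Shokurov's theorem \cite{Sho}, \cite[Chapter~4]{IP}, which is impossible.
If the index is two, a covering family of rational curves of minimal degree has degree two or four, and degree four would force $X\simeq\Pj^3$.
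So $X$ contains a free curve of degree two, and Proposition~\ref{twistor} contradicts $b_2=1$.
If the index is three or four, then $X$ is $Q^3$ or $\Pj^3$ \cite{IP}.

It remains to consider an isometric product $X=\Pj^1\times S$.
The surface $S$ is rational and has $\Ric^\perp\geq0$.
Either $S\simeq\Pj^2$, or $S$ maps onto $\Pj^1$ and is an isometric product $\Pj^1\times\Pj^1$ by Wang's theorem.
The converse statement is contained in Proposition~\ref{homogeneous}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rdthree}]
Suppose that $\Ric_g^\perp\geq0$.
By the splitting theorems recalled in the introduction, $(X,g)$ is a K\"ahler suspension with a base as in (i) and a rationally connected fiber $F$ of dimension $\rd(X)$.
The monodromy acts by isometries of $F$, which gives (iii).
Since $F$ is a local isometric factor, it has $\Ric^\perp\geq0$.
It is therefore a rational homogeneous space, by Theorem~\ref{three} and the discussion of surfaces in its proof.

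Conversely, the holomorphic isometry group of a homogeneous K\"ahler--Einstein metric on $F$ is a maximal compact subgroup of $\Aut(F)$, and every compact subgroup is conjugate into it.
So the monodromy preserves a homogeneous metric $g_F$ with $\Ric_{g_F}=g_F$.
On the base $Y$, take a flat metric or, if $Y$ is a curve of genus at least two, a metric with $\Ric_{g_Y}=-g_Y$.
For unit vectors $v\in T^{1,0}F$ and $w\in T^{1,0}Y$, and for $a,b\geq0$ with $a+b=1$, the product metric satisfies
\[
\Ric^\perp(\sqrt a\,v+\sqrt b\,w)=a^2\Ric_{g_F}^\perp(v)+ab\bigl(1+\Ric_{g_Y}(w,\bar w)\bigr).
\]
This is nonnegative by Proposition~\ref{homogeneous}, and the product metric descends to $X$.
\end{proof}

\section{Fourfolds with Positive Orthogonal Ricci Curvature}\label{fourfolds}

\subsection{From the pseudoindex to the index}
To pass from \cite[Theorem~1.9]{NWZ} to an explicit list, we need an algebraic statement.
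The idea of smoothing two minimal curves, and studying the resulting curves through two general points, goes back to Miyaoka and to Dedieu and H\"oring \cite{DH}.
We apply it to two curves of different degrees.

\begin{proposition}\label{index}
A Fano fourfold $X$ with $b_2=1$ and pseudoindex three has index three.
\end{proposition}

We use the following standard facts \cite{Kollar,FP}.
A component of the space of rational curves of degree $d$ on a fourfold has dimension at least $d+1$, with equality if it contains a free curve.
Curves of bounded degree through a general point are free.
In a proper family, only finitely many members pass through two given distinct points.
So a proper family of dimension $m$ that sweeps out a subvariety $Z$ satisfies $m+2\leq2\dim Z$.
Finally, on a Fano fourfold every rational curve is numerically equivalent to a sum of rational curves of degree at most five.

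\begin{proof}
\textbf{Step 1: Reduction to curves of degree four.}
Families of degree $d\leq5$ are proper, since every rational curve has degree at least three.
The dimension bounds above show that every family of degree four or five covers $X$.
They also show that every family of degree three has dimension exactly four and sweeps out either $X$ or a divisor.
Degree five is impossible, since it would give $X\simeq\Pj^4$ by \cite{CMSB}.

If there is no rational curve of degree four, then all rational curves have degree divisible by three.
On a Fano fourfold, $H_2(X,\mathbb Z)$ is generated by classes of curves \cite[Theorem~1.7(ii)]{HV}.
On a rationally connected manifold, every curve is rationally equivalent to an integral combination of rational curves \cite[Theorem~1.3]{TZ}.
Thus $c_1(X)$ is divisible by three in $H^2(X,\mathbb Z)=\operatorname{Pic}(X)$, and the index is three.

Assume from now on that there is a rational curve of degree four.
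A genus zero stable map of degree seven has either one noncontracted component, or exactly two, of degrees three and four.
Each of these components is mapped birationally onto its image, so the stable map has no nontrivial automorphisms.
Let $\overline M$ be the space of such maps with two marked points, and let $\ev\colon\overline M\to X\times X$ be the evaluation map.
Every component of $\overline M$ has dimension at least ten.

\medskip
\noindent\textbf{Step 2: The case where curves of degree three cover $X$.}
Let $M^\circ\subset\overline M$ be the open set of maps all of whose components are free or contracted.
It is smooth of dimension ten, and its boundary is a normal crossing divisor.
Let $\Delta_1$ be the part of the boundary where a node separates the first marked point and the component of degree three from the second marked point and the component of degree four.
Let $\Delta_2$ be its image under the exchange of the marked points.

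Take a general pair $(x,y)\in X\times X$.
No rational curve of degree at most four contains both points, because such curves through $x$ sweep out at most a divisor.
Hence a reducible member of $\ev^{-1}(x,y)$ has exactly two components, each carrying one marked point.
In particular $\ev^{-1}(x,y)\subset M^\circ$.
By generic smoothness, this fiber is a smooth projective surface, possibly disconnected.
It meets $\Delta_1$ and $\Delta_2$ transversally, in disjoint curves.

The curves of degree four through $y$ sweep out a divisor.
This divisor is ample, so it meets every curve of degree three through $x$.
Thus some component of $\Delta_1$ dominates $X\times X$.
Let $M$ be the connected component of $M^\circ$ containing it.
The maps in $M$ with smooth domain are dense, and they consist of all choices of two distinct points on the members of one irreducible family.
So $M$ is invariant under the exchange of the marked points, and $\Delta_2\cap M$ also dominates $X\times X$.
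Since $M$ is irreducible, monodromy permutes the connected components of its general fiber transitively.
We conclude that any such component $W$ contains both a curve of $\Delta_1$ and a curve of $\Delta_2$.

Let $\Gamma$ be a connected component of $W\cap\Delta_i$.
The universal curve over $\Gamma$ consists of two ruled surfaces $P_3$ and $P_4$, glued along sections $\tau_3$ and $\tau_4$.
The normal bundle of the boundary is the tensor product of the tangent lines at the node, so
\[
\Gamma^2=\tau_3^2+\tau_4^2 .
\]
On $P_d$, the marked point gives a section $\sigma$ that is disjoint from $\tau_d$ and is contracted in $X$.
Let $h$ be the pullback of $-K_X$ to $P_d$.
The class $h-d\tau_d$ is orthogonal to $\sigma$ and to the fibers, so it is numerically trivial.
Therefore $\tau_d^2=h^2/d^2\geq0$, with strict inequality if the image of $P_d$ is a surface.
At least one of the two images is a surface, since otherwise both curves and their point of intersection would be constant along $\Gamma$.
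Hence $\Gamma^2>0$.

The connected surface $W$ thus contains two disjoint curves of positive self-intersection.
This contradicts the Hodge index theorem.

\medskip
\noindent\textbf{Step 3: The case where they do not cover $X$.}
The union $Z$ of all curves of degree three is now a divisor.
A free curve of degree four not contained in $Z$ meets $Z$, so it meets a curve of degree three.
Glue the two curves to form an unpointed stable map.
Near this map, the space of stable maps has dimension at least eight.
The reducible maps near it form a set of dimension seven.
Indeed, pointed curves of degree three have dimension five, and evaluation on pointed free curves of degree four is smooth with two-dimensional fibers.
So the glued map deforms to an irreducible rational curve $C\not\subset Z$ of degree seven.

Choose distinct smooth points $x,y$ of $C$ outside $Z$.
The fiber $\ev^{-1}(x,y)$ has dimension at least two at $(C,x,y)$.
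Take a complete curve in it through this point, and let $\Gamma$ be its normalization.
Resolving the universal curve gives a smooth surface $S\to\Gamma$ with disjoint sections $\sigma_1$ and $\sigma_2$.
The map $S\to X$ is generically finite and contracts both sections, so $\sigma_1^2<0$ and $\sigma_2^2<0$.

If the two sections met the same component of every fiber, then $\cO_S(\sigma_1-\sigma_2)$ would be pulled back from $\Gamma$.
This would give $\sigma_1^2+\sigma_2^2=0$, which is false.
So in some member of the family the marked points lie on different components.
One of them then lies on the component of degree three, or on a contracted component attached to it.
Hence $x\in Z$ or $y\in Z$, a contradiction.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{four}(ii)]
Suppose that $X\not\simeq\Pj^2\times\Pj^2$.
By \cite[Theorem~1.9]{NWZ}, $X$ is Fano with $b_2=1$ and pseudoindex at least three.
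Dedieu and H\"oring proved that a Fano $n$-fold of pseudoindex at least $n$ is $\Pj^n$ or $Q^n$ \cite{DH}.
So we may assume that the pseudoindex is three.
Proposition~\ref{index} and Fujita's classification then give $X\simeq V_d$ with $1\leq d\leq5$, and Theorem~\ref{four}(i) excludes $d=1$.
\end{proof}

\section{Further Applications}\label{further}

\begin{proof}[Proof of Theorem~\ref{flags}]
One implication is Proposition~\ref{homogeneous}.
For the other, let $\omega\in2\pi c_1(X)$ have $\Ric^\perp\geq0$.
Each simple root defines a $\Pj^1$-fibration $X\to G/P_i$ over a simply connected base, and its fibers have degree two.
Apply Lemma~\ref{family} with $U=X$.
Since $X$ has no $\Pj^1$-factor, $\Theta\not\equiv0$, so all fibers are round.

The determinant of the normal bundle of a fiber is flat.
The restriction of $\Ric_g$ to a fiber is therefore the curvature form of the fiber, which is a constant multiple of $\omega$.
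The constant is one, because $\Ric_g$ and $\omega$ are cohomologous.

Write $\Ric_g-\omega=\ddb u$.
Then $u$ is harmonic, and hence constant, on every fiber of every one of these fibrations.
Any two points of $G/B$ are joined by a chain of such fibers, so $u$ is constant and $g$ is K\"ahler--Einstein.
By the Bando--Mabuchi uniqueness theorem \cite{BM}, $g$ is the pullback of a homogeneous K\"ahler--Einstein metric under an automorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hermitian}]
Formula \eqref{degree} remains valid for the Chern connection of a Hermitian metric.
Its left-hand side vanishes for the curve \eqref{cusp}, which excludes $d=1$.

Let $X=V_d$ with $d\geq2$.
We first find a K\"ahler form $\eta\in2\pi c_1(H)$ and a Hermitian metric $g$ such that
\begin{equation}\label{upper}
R_g(v,\bar v,w,\bar w)<3\,\eta(v,\bar v)\,|w|_g^2\qquad\text{for all }v,w\neq0 .
\end{equation}
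For $d\geq3$, the bundle $H$ is very ample, and the induced Fubini--Study metric satisfies the weak inequality with $2$ in place of $3$.

For $d=2$, let $p\colon X\to\Pj^4$ be the double cover.
Since $X$ is a hypersurface in the total space of $\cO(2)$, the bundle $T_X$ is a subbundle of an extension of $p^*T_{\Pj^4}$ by $p^*\cO(2)$.
The curvature of each of these two bundles is at most $2p^*\omega_{\mathrm{FS}}$ in the sense of Griffiths.
Take
\[
\eta=\tfrac34\,p^*\omega_{\mathrm{FS}}+\tfrac14\,\eta_0,
\]
where $\eta_0\in2\pi c_1(H)$ is any K\"ahler form. Then $2p^*\omega_{\mathrm{FS}}<3\eta$.
Rescaling the metric on $p^*\cO(2)$ gives metrics on the extension whose curvature is arbitrarily close to that of the direct sum.
Curvature decreases in subbundles, so \eqref{upper} follows.

Both $\Ric_g$ and $3\eta$ represent $2\pi c_1(X)$, so there is a function $u$ with $\Ric_g-3\ddb u=3\eta$.
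For $\tilde g=e^ug$ and $v\neq0$, we obtain
\[
\Ric_{\tilde g}(v,\bar v)-\frac{R_{\tilde g}(v,\bar v,v,\bar v)}{|v|_{\tilde g}^2}
=3\,\eta(v,\bar v)-\frac{R_g(v,\bar v,v,\bar v)}{|v|_g^2}>0 .\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Remark.}
The metrics $\tilde g$ constructed above are not K\"ahler in general.
After Theorem~\ref{four}, what remains of the classification of K\"ahler fourfolds with $\Ric^\perp>0$ is the existence problem on $V_2$, $V_3$, $V_4$, and $V_5$.

\begin{thebibliography}{99}

\bibitem{BM} S.~Bando and T.~Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. \textbf{10} (1987), 11--40.

\bibitem{CP} F.~Campana and T.~Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. \textbf{289} (1991), 169--187.

\bibitem{CMSB} K.~Cho, Y.~Miyaoka, and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

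\bibitem{DH} T.~Dedieu and A.~H\"oring, \emph{Numerical characterisation of quadrics}, Algebr. Geom. \textbf{4} (2017), 120--135.

\bibitem{Der} A.~Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{Fine} J.~Fine, \emph{A gauge theoretic approach to the anti-self-dual Einstein equations}, arXiv:1111.5005.

\bibitem{Fujita} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem{GZ} H.-L. Gu and Z.-H. Zhang, \emph{An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. \textbf{53} (2010), 1253--1264.

\bibitem{GLS} V.~Guillemin, E.~Lerman, and S.~Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge Univ. Press, 1996.

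\bibitem{HV} A.~H\"oring and C.~Voisin, \emph{Anticanonical divisors and curve classes on Fano manifolds}, Pure Appl. Math. Q. \textbf{7} (2011), 1371--1393.

\bibitem{IP} V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem{JZ} R.-Q. Jian and Z.~Zhang, \emph{The cross quadratic bisectional curvature of K\"ahler $C$-spaces of classical type}, arXiv:2610.39012.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Mok} N.~Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem{Ni} L.~Ni, \emph{The fundamental group, rational connectedness and the positivity of K\"ahler manifolds}, J. Reine Angew. Math. \textbf{774} (2021), 267--299.

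\bibitem{NWZ} L.~Ni, Q.~Wang, and F.~Zheng, \emph{Manifolds with positive orthogonal Ricci curvature}, Amer. J. Math. \textbf{143} (2021), 833--857; arXiv:1806.10233.

\bibitem{NZ} L.~Ni and F.~Zheng, \emph{Comparison and vanishing theorems for K\"ahler manifolds}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 151.

\bibitem{Obata} M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem{Sho} V.~V. Shokurov, \emph{The existence of a straight line on Fano 3-folds}, Math. USSR-Izv. \textbf{15} (1980), 173--209.

\bibitem{TZ} Z.~Tian and H.~R. Zong, \emph{One-cycles on rationally connected varieties}, Compos. Math. \textbf{150} (2014), 396--408.

\bibitem{W} X.~Wang, \emph{Disjoint divisors and splitting rigidity under nonnegative orthogonal Ricci curvature}, arXiv:2611.27864.

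\bibitem{ZZ} S.~Zhang and X.~Zhang, \emph{Compact K\"ahler manifolds with partially semi-positive curvature}, arXiv:2504.13155.

\end{thebibliography}
\end{document}
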